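\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\OO}{\mathcal O}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[The pointwise criterion for good reduction]{Counterexamples to the pointwise criterion\\ for good reduction over every $p$-adic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

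\begin{abstract}
Cadoret and Tamagawa asked whether a smooth proper family over a $p$-adic field has good reduction as soon as its closed fibers do. For every finite extension $K$ of $\QQ_p$, including $\QQ_p$ itself, we construct a family of projective lines over $\PP^2_K$ with no smooth proper model over $\PP^2_{\OO_K}$. In each relative dimension $d\geq2$ we give counterexamples over a curve which survive all finite extensions of $K$. We also show that the answer is positive for all remaining types of non-hyperbolic curves.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a finite extension of $\QQ_p$ with ramification index $e$, and let $X$ be the generic fiber of a smooth $\OO_K$-scheme $\mc X$. A smooth proper family $Y\to X$ has \emph{global good reduction} if it extends to a smooth proper family over $\mc X$. It has \emph{pointwise good reduction} if its fibers over the integral points of $X$ have good reduction. The first property implies the second. Cadoret and Tamagawa asked whether the converse holds (see \cite[\S6.2]{CT} and \cite[\S1.1]{Gat}). We call this converse the \emph{pointwise criterion}.

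They proved the criterion for curves of genus at least two and, when $e\leq p-1$, for abelian schemes. Gatine \cite[Theorem 1.1]{Gat} shows that for $p>2$ it holds for $n$-pointed curves of genus $g$ with $2g-2+n>0$ and, when $e\leq p-1$, for primitively polarized K3 surfaces and cubic fourfolds. Building on examples of Raynaud--Ogus--Gabber and Vasiu--Zink \cite{VZ}, Gatine also shows that it fails for abelian schemes when $e\geq p$.

These results leave open whether the criterion holds for all families when the ramification is small, and whether it holds for all curves. We answer both questions in the negative, and we determine which curves are exceptional.

\begin{theorem*}
Let $p$ be any prime and $K$ any finite extension of $\QQ_p$.
\begin{enumerate}
\item There is a smooth projective family over $\PP^2_K$, all of whose fibers are projective lines, which has no smooth proper model over $\PP^2_{\OO_K}$.
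\item Let $d\geq2$ and $0\leq\kappa\leq d$. There are a smooth projective curve $\mc X$ over $\OO_K$ and a smooth projective family over $X$, with fibers of dimension $d$ and Kodaira dimension $\kappa$, which has pointwise good reduction but has no smooth proper model over $\mc X_{\OO_L}$ for any finite extension $L/K$.
\item The pointwise criterion holds for $n$-pointed curves of genus $g$ if $(g,n)$ is $(1,0)$, $(0,1)$ or $(0,2)$. It holds for $(g,n)=(0,0)$ if $\dim X\leq1$.
\end{enumerate}
\end{theorem*}

Combined with the hyperbolic case quoted above, this gives a complete answer for curves when $p>2$: \emph{the criterion holds over every base if and only if $(g,n)\neq(0,0)$.} It also determines in which dimensions the criterion is valid. A counterexample over $\mc X$ pulls back to one over $\mc X\times\PP^r$, because a model could be restricted along a section. Hence, for $p>2$ and $d,m\geq1$, the criterion holds for all families of relative dimension $d$ with $\dim X=m$ if and only if $d=m=1$.

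The fibers in our examples are rational curves or blow-ups. We do not decide whether the criterion holds over $\QQ_p$ for all varieties with nef canonical bundle.

The obstruction in (1) is not visible in \'etale cohomology. It is the discriminant of the Serre duality pairing on the cohomology of a rank two vector bundle. This pairing is classical in the study of bundles on $\PP^2$ with odd first Chern class (see \cite{Hul}). The idea that an integral model constrains such a pairing appears in the integrality theorems for quadratic Euler numbers of Bachmann and Wickelgren \cite{BW}. In (2) two points collide along a direction which depends on the chosen integral point of the base. Part (3) rests on a theorem of Bright and Newton \cite{BN} on evaluation of Brauer classes.

Section \ref{sec:construction} contains the construction of the two families. Section \ref{sec:no-model} shows that they have no smooth models, which proves (1) and (2). Section \ref{sec:curves} treats the remaining curves and proves (3).

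\section{Construction}\label{sec:construction}

We write $\pi$ for a uniformizer of $K$ and $k$ for its residue field. Calligraphic letters denote objects over $\OO_K$. The corresponding roman letters denote their generic fibers, and a subscript $0$ denotes special fibers. A \emph{base} is a smooth separated $\OO_K$-scheme $\mc X$ of finite type. A closed point $x\in X$ is \emph{integral} if it extends to an $\OO_{K(x)}$-point of $\mc X$.

\begin{definition}[cf.\ \S3.1, \cite{Gat}]
Let $Y\to X$ be a smooth proper morphism with geometrically connected fibers.

It has \emph{pointwise good reduction} if, for every integral point $x$, the fiber $Y_x$ is the generic fiber of a smooth proper algebraic space over $\OO_{K(x)}$.

It has \emph{global good reduction} if there is a smooth proper morphism of algebraic spaces $\mc Y\to\mc X$ whose restriction to $X$ is isomorphic to $Y$ over $X$.
\end{definition}

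An $n$-pointed curve carries $n$ pairwise disjoint sections. In both definitions these are required to extend to pairwise disjoint sections of the model.

We begin with the family of projective lines. Let $S:=K[x,y,z]$ and
\[
I:=(x^2-\pi y^2,\ xy,\ z)\subset S.
\]
The three generators have no common zero on $\PP^2_K$. They therefore define a rank two vector bundle $F$ by the exact sequence
\begin{equation}\label{eq:F}
0\longrightarrow F\longrightarrow \OO(-1)^{\oplus2}\oplus\OO\xrightarrow{\ (x^2-\pi y^2,\ xy,\ z)\ }\OO(1)\longrightarrow0 .
\end{equation}
Our first family is
\[
Y:=\PP(F)=\operatorname{Proj}\operatorname{Sym}F\longrightarrow\PP^2_K,
\]
and its base is $\PP^2_{\OO_K}$.

By \eqref{eq:F} we have $\det F\simeq\OO(-3)\simeq\omega_{\PP^2_K}$. An isomorphism $\theta\colon\Lambda^2F\to\omega_{\PP^2_K}$, together with the cup product and the trace, defines pairings
\[
\langle\ ,\ \rangle_\theta\colon H^1(\PP^2_K,F(j))\times H^1(\PP^2_K,F(-j))\longrightarrow H^2(\PP^2_K,\omega_{\PP^2_K})=K .
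\]
They are perfect by Serre duality, since $\theta$ identifies $F$ with $F^\vee\otimes\omega_{\PP^2_K}$. For a homogeneous polynomial $f$ and classes $a,b$ of the appropriate degrees we have $\langle fa,b\rangle_\theta=\langle a,fb\rangle_\theta$.

\begin{proposition}\label{prop:disc}
For every choice of $\theta$ and every basis of $H^1(\PP^2_K,F)$, the Gram determinant of $\langle\ ,\ \rangle_\theta$ has odd valuation.
\end{proposition}

\begin{proof}
Line bundles on $\PP^2_K$ have no $H^1$. Hence the twists of \eqref{eq:F} give an isomorphism of graded $S$-modules
\[
S/I\simeq\bigoplus_{j}H^1(\PP^2_K,F(j-1)).
\]
Let $m\in H^1(\PP^2_K,F(-1))$ be the image of $1$. Then $xm,\ ym$ is a basis of $H^1(\PP^2_K,F)$.

For a quadratic form $q\in S$ put $\tau(q):=\langle m,qm\rangle_\theta$. The functional $\tau$ vanishes on the quadrics in $I$, so $\tau(xy)=0$ and $\tau(x^2)=\pi\tau(y^2)$. For linear forms $a,b$ we have $\langle am,bm\rangle_\theta=\tau(ab)$. The Gram matrix in our basis is thus
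\[
\tau(y^2)\begin{pmatrix}\pi&0\\0&1\end{pmatrix},
\]
and $\tau(y^2)\neq0$ because the pairing is perfect. Its determinant is $\pi\,\tau(y^2)^2$. A change of basis multiplies the determinant by a square.
\end{proof}

We turn to the second family. Fix $d\geq2$ and $0\leq\kappa\leq d$.

\begin{enumerate}
\item Choose smooth projective curves $\mc C_1,\dots,\mc C_d$ over $\OO_K$ with geometrically connected fibers, $\kappa$ of them of genus two and the rest of genus one, each with a section $a_i$. Such curves are obtained by lifting pointed curves from $\FF_p$. Put $\mc W:=\mc C_1\times\dots\times\mc C_d$.

\item Let $u_i$ be a local equation of $a_i$ at its closed point. It is an \'etale coordinate on $\mc C_i$ there. By Hensel's lemma there is a section $a_i'$ with the same reduction as $a_i$ and with $u_i(a_i')=\pi$.

\item Take $\mc X:=\mc C_2$ as the base, and consider the two sections of $\mc W\times\mc X\to\mc X$ given by
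\[
s_1(t):=(a_1,a_2,a_3,\dots,a_d),\qquad s_2(t):=(a_1',t,a_3,\dots,a_d).
\]
They are disjoint over $X$, because $a_1\neq a_1'$.

\item Let $Z$ be the blow-up of $W\times X$ along these two sections.
\end{enumerate}

The morphism $Z\to X$ is smooth and projective. Its fibers are birational to $W$, so they have dimension $d$ and Kodaira dimension $\kappa$.

\begin{theorem}\label{th:pointwise}
Every closed fiber of $Y\to\PP^2_K$ and of $Z\to X$ has a smooth projective model over the ring of integers of its field of definition. In particular, both families have pointwise good reduction.
\end{theorem}

\begin{proof}
The fiber of $Y$ over a closed point with residue field $L$ is $\PP^1_L$.

Let $t\in X$ be a closed point with residue field $L$. The blow-up of $\mc W_{\OO_L}$ along the section $s_1$ is smooth and projective over $\OO_L$. The point $s_2(t)$ is an $L$-point of this blow-up, so it extends to a section. Blowing up this second section gives a smooth projective model of $Z_t$.
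\end{proof}

\section{Absence of global models}\label{sec:no-model}

By Theorem \ref{th:pointwise}, parts (1) and (2) of the Main Theorem follow once we exclude smooth proper models of $Y$ and $Z$. We start with $Y$.

\begin{lemma}\label{lem:unimodular}
Let $\mc F$ be a rank two vector bundle on $\PP^2_{\OO_K}$, and let $\theta\colon\Lambda^2\mc F\to\omega_{\PP^2_{\OO_K}/\OO_K}$ be an isomorphism. Then $H^1(\PP^2_K,\mc F_K)$ has a basis in which the Gram determinant of $\langle\ ,\ \rangle_\theta$ is a unit.
\end{lemma}

\begin{proof}
Grothendieck duality and $\theta$ give an isomorphism
\[
R\Gamma(\PP^2_{\OO_K},\mc F)[2]\simeq R\Hom_{\OO_K}\bigl(R\Gamma(\PP^2_{\OO_K},\mc F),\OO_K\bigr).
\]
Put $M:=H^1(\PP^2_{\OO_K},\mc F)$. Taking cohomology in degree $-1$ we obtain an exact sequence
\[
0\longrightarrow\Ext^1_{\OO_K}\bigl(H^2(\PP^2_{\OO_K},\mc F),\OO_K\bigr)\longrightarrow M\longrightarrow\Hom_{\OO_K}(M,\OO_K)\longrightarrow0,
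\]
in which the surjection is induced by $\langle\ ,\ \rangle_\theta$. The first term is torsion and the last one is free. So the pairing is perfect on the lattice $M/M_{\mathrm{tors}}\subset H^1(\PP^2_K,\mc F_K)$, and any basis of this lattice has the required property.
\end{proof}

\begin{theorem}\label{th:lines}
The family $Y\to\PP^2_K$ does not have global good reduction.
\end{theorem}

\begin{proof}
Suppose that $f\colon\mc Y\to\PP^2_{\OO_K}$ is a smooth proper model. Its fibers are geometrically connected curves of genus zero, since these properties are locally constant in smooth proper families. The relative anticanonical bundle is then relatively ample, so $\mc Y$ is a regular projective scheme.

By regularity, the line bundle $\OO_{\PP(F)}(1)$ extends to a line bundle $\mc L$ on $\mc Y$. It has degree one on every fiber of $f$. By cohomology and base change, $\mc F:=f_*\mc L$ is a rank two vector bundle with generic fiber $F$. Since $\Pic(\PP^2_{\OO_K})=\ZZ$, we have $\det\mc F\simeq\OO(-3)\simeq\omega_{\PP^2_{\OO_K}/\OO_K}$. Now Lemma \ref{lem:unimodular} contradicts Proposition \ref{prop:disc}.
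\end{proof}

The same proof works after any extension of $K$ with odd ramification index, but it says nothing about the other extensions. For the family $Z$ there is no such restriction. We use the following form of the standard discrepancy estimate, which is valid in any characteristic.

\begin{lemma}\label{lem:discrepancy}
Let $g\colon V\to V'$ be a birational morphism from a smooth connected proper algebraic space to a smooth variety of dimension $d\geq2$, over an algebraically closed field. Let $u_1,\dots,u_d$ be local coordinates at a closed point $w\in V'$. Let $D$ be a non-zero effective divisor supported on $g^{-1}(w)$ such that:
\begin{itemize}
\item the Jacobian determinant of $g$ has divisor $(d-1)D$;
\item every $g^*u_i$ vanishes on the closed subspace $D$.
\end{itemize}
Then $D$ is a reduced prime divisor.
\end{lemma}

\begin{proof}
Let $G$ be a component of $D$, let $a\geq1$ be its multiplicity, and let $v$ be the corresponding valuation of the common function field. By assumption $v(u_i)\geq a$ for all $i$. Writing each $u_i$ as a unit times a power of a local equation of $G$, we see that $du_1\wedge\dots\wedge du_d$ vanishes along $G$ to order at least $\sum v(u_i)-1$. Therefore
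\[
(d-1)a\geq\sum_i v(u_i)-1\geq da-1 .
\]
This forces $a=1$ and $v(u_i)=1$ for all $i$.

Now $u_1$ is a local equation of $G$ at its generic point, and
\[
du_1\wedge\dots\wedge du_d=u_1^{d-1}\,du_1\wedge d(u_2/u_1)\wedge\dots\wedge d(u_d/u_1).
\]
The left side vanishes to order exactly $d-1$. So the restrictions of $u_2/u_1,\dots,u_d/u_1$ to $G$ have linearly independent differentials, and hence are algebraically independent. Consequently a function at $w$ whose lowest order term in the $u_i$ has degree $r$ has valuation exactly $r$. In other words, $v$ is the order of vanishing at $w$.

As $V$ is separated, distinct prime divisors define distinct valuations. Thus $G$ is the only component of $D$.
\end{proof}

\begin{theorem}\label{th:blowups}
For every finite extension $L/K$, the family $Z_L\to X_L$ has no smooth proper model over $\mc X_{\OO_L}$.
\end{theorem}

\begin{proof}
Suppose that $\mc Z\to\mc X_{\OO_L}$ is such a model. Its geometric fibers are connected.

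We first extend the morphism $Z_L\to W_L$. The sections $a_i$ embed $\mc W$ as a closed subscheme of the product $\mc J$ of the Jacobians of the $\mc C_i$. The abelian scheme $\mc J_{\OO_L}$ is the N\'eron model of its generic fiber (see \cite[\S1.2, Proposition 8]{BLR}), and $\mc Z$ is smooth over $\OO_L$. We apply the N\'eron mapping property on an \'etale cover of $\mc Z$ by a scheme and descend by uniqueness. The resulting morphism $\mc Z\to\mc J_{\OO_L}$ factors through $\mc W_{\OO_L}$ by flatness. Call it
\[
g\colon\mc Z\longrightarrow\mc W_{\OO_L}.
\]

Let $H$ be an ample line bundle on $\mc W$. The intersection number $(g^*H)^d$ is the same on all geometric fibers of $\mc Z\to\mc X_{\OO_L}$, and in characteristic zero it equals $H^d$. Hence $g$ restricts to a birational morphism on each geometric fiber. The relative Jacobian determinant of $g$ therefore vanishes identically on no fiber, so its divisor $R$ is flat over $\mc X_{\OO_L}$.

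Let $D_1,D_2$ be the closures in $\mc Z$ of the two exceptional divisors of $Z_L$. They are Cartier divisors, since $\mc Z$ is regular. Put $D:=D_1+D_2$. By flatness $R$ is determined by its restriction to $Z_L$, which gives
\[
R=(d-1)D .
\]
In particular, $D$ contains no fiber and is flat over $\mc X_{\OO_L}$. Each $D_i$ is proper and dominant over $\mc X_{\OO_L}$, so it meets every fiber. It is mapped into the section $s_i$.

Let $t_0$ be the common reduction of $a_2$ and $a_2'$, regarded as a geometric point of $\mc X_{\OO_L}$, and put $V:=\mc Z_{t_0}$. Then $s_1(t_0)=s_2(t_0)=:w$, and $u_1,\dots,u_d$ are local coordinates at $w$. We restrict $\mc Z$ to two sections of the base through $t_0$.
\begin{itemize}
\item Over $t=a_2$, the functions $u_2,\dots,u_d$ vanish on both $s_1(t)$ and $s_2(t)$.
\item Over $t=a_2'$, the function $u_1-u_2$ vanishes on both $s_1(t)$ and $s_2(t)$, because $u_1(a_1')=u_2(a_2')=\pi$.
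\end{itemize}
In each case the pullbacks of these functions vanish on the generic fiber of $D|_{\mc Z_t}$, which is the reduced union of the two exceptional divisors. Since $D|_{\mc Z_t}$ is flat over $\OO_L$, they vanish on all of it.

Both restrictions have the same geometric special fiber $V$. Hence all of $g^*u_1,\dots,g^*u_d$ vanish on $D|_V$. By Lemma \ref{lem:discrepancy}, $D|_V$ is a reduced prime divisor. But it is the sum of the two non-zero effective divisors $D_1|_V$ and $D_2|_V$, which is impossible.
\end{proof}

\section{The remaining curves}\label{sec:curves}

In this section we prove part (3) of the Main Theorem. We may assume that the base $\mc X$ is connected. We write $\Br$ for $H^2_{\text{\'et}}(-,\GG_m)$. The proof uses four results from the literature.

\begin{lemma}[Theorem A(1), \cite{BN}]\label{lem:BN}
Let $\mc V$ be a smooth separated $\OO_K$-scheme of finite type. A class in $\Br(V)$ which vanishes at every integral point comes from $\Br(\mc V)$.
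\end{lemma}

The cited theorem says that such a class is unramified at the henselization of $\mc V$ at the generic point $\eta$ of $V_0$. The statement above then follows from purity of the Brauer group \cite{Ces}. In \cite{BN} the fibers of $\mc V$ are assumed to be geometrically irreducible. To reduce to this case, pass to the unramified extension of $K$ whose residue field is the algebraic closure of $k$ in $k(\eta)$, and shrink around a point above $\eta$ with the same residue field. This does not change the henselization.

\begin{lemma}[Corollaire 3.2, \cite{Gro}]\label{lem:Artin}
Let $R$ be an excellent strictly henselian discrete valuation ring, and let $\mc C$ be a smooth proper curve over $R$. Then $\Br(\mc C)=0$.
\end{lemma}

\begin{lemma}[\S8.4, Corollary 6, \cite{BLR}]\label{lem:Weil}
Let $\mc A$ be an abelian scheme over a regular scheme $U$. Every section of $\mc A$ over a dense open subset extends to $U$.
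\end{lemma}

\begin{lemma}[Lemme 2, \cite{MB}; see also \cite{CS}]\label{lem:purity}
Let $\mc G$ be a finite flat commutative group scheme over a regular scheme $\mc X$. Let $U\subset\mc X$ be an open subset whose complement has codimension at least two. Every fppf $\mc G$-torsor over $U$ extends to $\mc X$.
\end{lemma}

The next lemma is the finite case of the pointwise criterion for local systems of Cadoret and Tamagawa \cite[Theorem 1]{CT}. We include a proof for the reader's convenience.

\begin{lemma}\label{lem:finite}
Let $G$ be a finite group and $X'\to X$ a $G$-torsor whose fibers over all integral points are unramified. Then $X'$ extends to a $G$-torsor over $\mc X$.
\end{lemma}

\begin{proof}
By Zariski--Nagata purity, it suffices to show that $X'$ has a point over the fraction field of $\OO^{sh}_{\mc X,\eta}$ for each generic point $\eta$ of $X_0$. We may assume that $X_0$ is irreducible.

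Apply N\'eron's smoothening \cite[\S3.1, Theorem 3]{BLR} to the normalization of $\mc X$ in $X'$. We obtain a smooth $\OO_K$-scheme $\mc U$ of finite type with generic fiber $X'$, and a morphism $h\colon\mc U\to\mc X$. By the hypothesis, $h$ is surjective on $\OO_K^{sh}$-points.

Since $\dim U_0=\dim X_0$, there is a point $x\in X_0(\bar k)$ with $h^{-1}(x)$ finite. The lifts of $x$ to $\OO_K^{sh}/\pi^2$ form an affine space under $T_xX_0$, and each of them lifts further to $\OO_K^{sh}$. For $u\in h^{-1}(x)$, the images of the lifts of $u$ form a coset of the image of $dh_u$. An affine space over $\bar k$ is not a finite union of proper affine subspaces, so some $dh_u$ is surjective. Then $h$ is \'etale near $u$. The image of this \'etale neighborhood is open and contains $\eta$, which gives the required point.
\end{proof}

\begin{theorem}\label{th:genus-one}
A family $C\to X$ of curves of genus one with pointwise good reduction has global good reduction.
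\end{theorem}

\begin{proof}
Let $E\to X$ be the Jacobian of $C$, so that $C$ is an $E$-torsor. For an integral point $x$, the curve $E_x$ has good reduction. Moreover $C_x$ has a $K(x)$-point, because a smooth curve of genus one over a finite field has a rational point and this point lifts.

We first extend $E$. The function $j(E)$ takes integral values at all integral points. It therefore has no pole along any component of $X_0$, and so it is regular on $\mc X$. Choose a prime $\ell\geq3$ different from $p$. Let $X'\to X$ be the $\mathrm{GL}_2(\FF_\ell)$-torsor of full level $\ell$ structures on $E$. By Lemma \ref{lem:finite} it extends to a torsor $\mc X'\to\mc X$.

The fine moduli scheme $M_\ell$ of elliptic curves with full level $\ell$ structure is finite over the $j$-line over $\ZZ[1/\ell]$. Since $\mc X'$ is normal, the classifying map $X'\to M_\ell$ extends to $\mc X'$. The extension is equivariant, so it descends to a morphism $\mc X\to[M_\ell/\mathrm{GL}_2(\FF_\ell)]$. Thus $E$ extends to an elliptic curve $\mc E\to\mc X$.

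Next we study the torsor along $X_0$. Consider the Leray spectral sequence of $E\to X$ with coefficients in $\GG_m$. Because there is a zero section, the class
\[
[C]\in H^1(X,E)\subset H^1(X,\Pic_{E/X})
\]
lifts to a unique $\beta\in\Br(E)$ which vanishes along the zero section. This construction commutes with base change. Hence for a field $\Omega$ and a morphism $\Spec\Omega\to X$ we have
\begin{equation}\label{eq:beta}
\beta|_{E_\Omega}=0\iff C(\Omega)\neq\varnothing .
\end{equation}
Every integral point of $E$ lies over an integral point of $X$. So $\beta$ vanishes at all of them, and Lemma \ref{lem:BN} shows that $\beta$ comes from $\Br(\mc E)$.

Let $\eta$ be a generic point of $X_0$, let $R:=\OO^{sh}_{\mc X,\eta}$, and let $\Omega:=R[1/\pi]$ be its fraction field. By Lemma \ref{lem:Artin} we have $\Br(\mc E_R)=0$. Hence $C(\Omega)\neq\varnothing$ by \eqref{eq:beta}.

Spreading out these points, we find an open set $U\subset\mc X$ containing $X$ and all generic points of $X_0$, and an \'etale cover $U'\to U$ such that $C$ has a section over $U'_K$. By Lemma \ref{lem:Weil}, the associated cocycle extends to $U'\times_UU'$. It defines a class $c\in H^1(U,\mc E)$ extending $[C]$.

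The same lemma shows that $H^1(U,\mc E)$ injects into the Galois cohomology of the function field of $X$. So $c$ is killed by some $n\geq1$, and it comes from an fppf $\mc E[n]$-torsor over $U$. This torsor extends to $\mc X$ by Lemma \ref{lem:purity}. The induced $\mc E$-torsor is a smooth proper algebraic space over $\mc X$ whose restriction to $X$ is $C$.
\end{proof}

The following theorem completes the proof of the Main Theorem.

\begin{theorem}\label{th:genus-zero}
Let $C\to X$ be a family of $n$-pointed curves of genus zero with pointwise good reduction. Assume that $n\in\{1,2\}$, or that $n=0$ and $\dim X\leq1$. Then $C$ has global good reduction.
\end{theorem}

\begin{proof}
Let $n=1$. Then $C=\PP(V)$ for an extension
\[
0\longrightarrow N\longrightarrow V\longrightarrow\OO_X\longrightarrow0
\]
with $N$ a line bundle, and the marked section is given by the quotient. Since $\mc X$ is regular, $N$ extends to a line bundle $\mc N$. We have $H^1(X,N)=H^1(\mc X,\mc N)\otimes_{\OO_K}K$. Multiplying the extension class by a power of $\pi$ does not change the pointed curve, so we may assume that it comes from $H^1(\mc X,\mc N)$. The projectivization of the corresponding extension on $\mc X$ is the required model.

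If $n=2$, the two disjoint sections give $C=\PP(N\oplus\OO_X)$, and we take $\PP(\mc N\oplus\OO_{\mc X})$.

Finally let $n=0$ and $\dim X\leq1$. Then $C$ is the Severi--Brauer scheme of an Azumaya algebra $Q$ of rank four on $X$. A conic with good reduction over a $p$-adic field has a rational point. So the class of $Q$ vanishes at all integral points, and by Lemma \ref{lem:BN} it comes from $\Br(\mc X)$. Consequently the maximal orders of $Q$ at the generic points of $X_0$ are Azumaya algebras (see \cite{AG}). Thus $Q$ extends to an Azumaya algebra on an open set $U\subset\mc X$ whose complement has codimension at least two.

Let $\mc Q$ be its direct image on $\mc X$. It is a reflexive sheaf on a regular scheme of dimension at most two, hence locally free. The map $\mc Q\otimes\mc Q^{\mathrm{op}}\to\mathcal{E}nd(\mc Q)$ is a map of vector bundles of equal rank. It is an isomorphism in codimension one, hence everywhere. So $\mc Q$ is an Azumaya algebra, and its Severi--Brauer scheme is a smooth proper model of $C$.
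\end{proof}

\end{document}
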